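\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Wcal}{\mathcal{W}}

\begin{document}

\title{An Extremal Characterization of the Lawson Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that each Lawson surface in $S^3$ uniquely maximizes the normalized first Laplace eigenvalue among invariant metrics on a natural family of cyclic covers of the sphere. In particular, $\xi_{\gamma,1}$ is the unique maximizer among hyperelliptic surfaces of genus $\gamma$ whose branch points lie on a circle and whose metric is invariant under the hyperelliptic involution, or under one reflection with $\gamma+1$ ovals. The proof cuts the minimal surface along meridians, reassembles it without increasing area, and uses Brouwer's theorem to select a conformal test map. The method also gives a sharp Steklov bound, attained by the free boundary $b$-noid in $B^3$, for all metrics on spheres with $b\geq4$ holes along a circle.
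\end{abstract}

\maketitle

\section{Introduction}

Hersch \cite{Hersch} proved that the round metric maximizes $\lambda_1(M)|M|$ on the sphere, where $\lambda_1$ is the first nonzero eigenvalue of the Laplacian and $|M|$ is the area. Fraser and Schoen \cite{FS} proved that the critical catenoid plays the same role for the Steklov problem on the annulus. Spectral characterizations of this kind underlie uniqueness theorems for minimal surfaces. McGrath \cite{McGrath} used one to show that the critical catenoid is the only embedded free boundary minimal annulus in $B^3$ with three orthogonal planes of symmetry. The symmetry hypothesis was recently removed by Parise and Zhu \cite{PZ} and by Chodosh and Gianocca \cite{CG}, confirming a conjecture of Fraser and Li \cite{FL}.

In higher genus the basic embedded minimal surfaces in $S^3$ are those of Lawson \cite{Lawson}. Choe and Soret \cite{CS} showed that they have $\lambda_1=2$, and Kapouleas and Wiygul \cite{KW2} showed that they are determined by their genus and full symmetry group. Karpukhin, Kusner, McGrath and Stern \cite{KKMS} constructed many further minimal surfaces by maximizing eigenvalues under a symmetry constraint, and they ask how little symmetry suffices to characterize $\xi_{\gamma,1}$. We give an extremal characterization of $\xi_{\gamma,1}$ in which a single isometric involution suffices, in every genus.

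Fix integers $m,k\geq2$ and real numbers $c_1<\dots<c_{2m}$. Let $M$ be the compact Riemann surface
\begin{equation}\label{Ecurve}
y^k=\prod_{j=1}^m\frac{s-c_{2j}}{s-c_{2j-1}},
\end{equation}
which has genus $(m-1)(k-1)$. For given $m$ and $k$ these surfaces depend on $2m-3$ real moduli. The Lawson surface $\xi_{m-1,k-1}$ is conformal to one of them.

\begin{theorem}\label{Tmain}
Let $g$ be a conformal metric on a surface \eqref{Ecurve}, invariant under $(s,y)\mapsto(s,e^{2\pi i/k}y)$. Then
\begin{equation}\label{Emain}
\lambda_1(M,g)\,|M|_g\leq 2\,|\xi_{m-1,k-1}|,
\end{equation}
with equality if and only if $(M,g)$ is homothetic to $\xi_{m-1,k-1}$.
\end{theorem}

For $k=2$, the surfaces \eqref{Ecurve} are exactly the hyperelliptic surfaces of genus $\gamma=m-1$ whose branch points lie on a circle. The sharp bound previously available for them is that of Yang and Yau \cite{YY} for all hyperelliptic surfaces, $\lambda_1|M|\leq16\pi$, which is attained in genus two \cite{NS}. The constant in \eqref{Emain} is strictly smaller, since $|\xi_{\gamma,1}|<8\pi$ \cite{Kusner}. In this case the hyperelliptic involution may be traded for a reflection.

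\begin{theorem}\label{Treflection}
If $k=2$, the conclusion of Theorem \ref{Tmain} also holds for every conformal metric invariant under one of the two reflections $(s,y)\mapsto(\bar s,\pm\bar y)$.
\end{theorem}

For minimal surfaces, the hypothesis becomes purely conformal.

\begin{corollary}\label{Cclosed}
A minimal surface immersed in $S^n$ with $\lambda_1=2$ which is conformal to a surface \eqref{Ecurve} has area at most $|\xi_{m-1,k-1}|$. Equality holds only if it is isometric to $\xi_{m-1,k-1}$.
\end{corollary}

Kusner \cite{Kusner} conjectured that $\xi_{\gamma,1}$ has the \emph{least} Willmore energy in its genus, and hence the least area among minimal surfaces of that genus. Yau \cite{Yau} conjectured that $\lambda_1=2$ on every closed embedded minimal surface in $S^3$. By Corollary \ref{Cclosed}, any embedded minimal surface in $S^3$ which is conformal to a hyperelliptic surface \eqref{Ecurve}, and is not isometric to $\xi_{\gamma,1}$, would disprove one of these conjectures.

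In the free boundary setting no isometry is needed at all. A \emph{$b$-noid} is an embedded free boundary minimal surface $\Sigma_b\subset B^3$ of genus zero with $b$ boundary components and prismatic symmetry of order $4b$, such that the rotation of order $b$ permutes the boundary components cyclically and the equatorial reflection preserves each of them. These surfaces exist for every $b\geq3$ \cite[Theorem 9.15]{KKMS} (see \cite[Section 1]{Tran}), and they have first Steklov eigenvalue $\sigma_1=1$ \cite[Theorem 1.1]{Seo}; compare \cite{McGrath}.

\begin{theorem}\label{Tsteklov}
Let $b\geq4$, and let $(M,g)$ be conformal to the complement in $S^2$ of $b$ round disks with disjoint closures, centered on the equator. Then
\[
\sigma_1(M,g)\,|\partial M|_g\leq|\partial\Sigma_b|.
\]
Equality holds if and only if there is a conformal diffeomorphism $M\to\Sigma_b$ which is a homothety on the boundary.
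\end{theorem}

\begin{corollary}\label{Cball}
Let $\Sigma\subset B^3$ be an embedded free boundary minimal surface of genus zero with $b\geq4$ boundary components. If some reflection preserves $\Sigma$ and each of its boundary components, then $|\Sigma|\leq|\Sigma_b|$.
\end{corollary}

These results fall short of the main open problems in the subject. We do not prove Yau's conjecture or its free boundary analogue \cite{FL}. We identify the maximizer in each class, but do not rule out other critical points of smaller area. We also do not know whether \eqref{Emain} holds for conformal metrics with no symmetry.

As in Hersch's argument, the eigenvalue is estimated with balanced conformal test maps. M\"obius transformations alone cannot supply these, because the conformal type varies. We therefore cut the extremal surface along meridians, discard some sectors, and insert pieces of surfaces of revolution. The conservation law for rotations shows that this never increases area, and the resulting family is large enough to reach every conformal type. The construction is inspired by Dubinin's dissymmetrization of plane condensers \cite{Dubinin}. It is also a finite version of the test functions made from the nodal domains of a rotational Jacobi field, which appear in index estimates \cite{MR2,KW1,Tran,KS}. Our coordinates are given by a stream function; stream coordinates also occur in \cite{PZ}.

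Section \ref{Spolygon} describes the fundamental polygons of the extremal surfaces. Section \ref{Sproof} constructs the test maps and proves Theorem \ref{Tmain}. Section \ref{Sfewer} treats metrics with fewer symmetries.

\section{Eigenvalues and Minimal Polygons}\label{Spolygon}

For a map $U\in H^1(M;\R^n)$ on a surface, write $\Ecal(U)=\int_M|\nabla U|^2$. This is conformally invariant. By the variational characterizations of $\lambda_1$ and $\sigma_1$,
\begin{align}
\lambda_1|M|&\leq\Ecal(U)\quad\text{if $|U|=1$ on $M$ and $\textstyle\int_MU=0$},\label{Elaplace}\\
\sigma_1|\partial M|&\leq\Ecal(U)\quad\text{if $|U|=1$ on $\partial M$ and $\textstyle\int_{\partial M}U=0$}.\label{Esteklov}
\end{align}
In either case, equality forces the components of $U$ to lie in the first eigenspace, and in particular to be smooth.

We write points of $S^3\subset\C\times\C$ or $B^3\subset\C\times\R$ as $(z,v)$. The rotations $R_\theta(z,v)=(e^{i\theta}z,v)$ are generated by the Killing field $K=(iz,0)$ and fix the \emph{axis} $\{z=0\}$. The \emph{longitude} is $\varphi=\arg z$. The open unit disk is $\D$.

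\begin{definition}
A \emph{symmetric polygon} is a closed disk $P$ in an embedded minimal surface in $S^3$ or $B^3$, bounded by $2m$ consecutive smooth edges $E_1,\dots,E_{2m}$, with the following properties.
\begin{enumerate}
\item[(P1)] Along each edge, the conormal of $P$ is orthogonal to $K$.
\item[(P2)] $P$ meets the axis orthogonally at one interior point $O$, and nowhere else.
\item[(P3)] $R_{2\pi/m}$ and $(z,v)\mapsto(\bar z,v)$ preserve $P$ and the union of its odd edges. The second map preserves $E_1$, which contains a point with $z>0$.
\item[(P4)] $K$ is not tangent to $P$ on any nonempty open subset.
\end{enumerate}
\end{definition}

We recall the structure of $\xi=\xi_{m-1,k-1}$; see \cite{Lawson,KW2}. The geodesic quadrilateral with vertices $(e^{\pm i\pi/2m},0)$ and $(0,e^{\pm i\pi/2k})$, taken alternately, bounds an embedded minimal disk $Q$. The interior of $Q$ lies in the open tetrahedron $\{|\arg z|<\pi/2m,\ |\arg v|<\pi/2k\}$, and $Q$ is invariant under $z\mapsto\bar z$ and $v\mapsto\bar v$. The surface $\xi$ is the union of the images of $Q$ under
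\[
(z,v)\mapsto(e^{i\pi j/m}z,e^{i\pi l/k}v),\qquad j+l\text{ even}.
\]
Hence $P=\xi\cap\{0\leq\arg v\leq\pi/k\}$ is the union of $2m$ halves of such disks, arranged around $O=(0,e^{i\pi/2k})$. Its odd edges lie in $\{\arg v=0\}$ and its even edges in $\{\arg v=\pi/k\}$. Repeated reflection in these two walls tiles $\xi$ by $2k$ copies of $P$.

This $P$ is a symmetric polygon. Property (P1) holds because $P$ meets the walls orthogonally and $K$ is tangent to them. Properties (P2) and (P3) follow from the description above. If (P4) failed, analyticity would make $\xi$ invariant under every $R_\theta$, whereas $\xi$ meets the circle $\{v=0\}$ in only $2m$ points.

For a $b$-noid, take $m=b$ and $P=\Sigma_b\cap\{v\geq0\}$. Since $\Sigma_b$ has genus zero and the reflection $v\mapsto-v$ preserves each boundary component, $P$ is a disk with $2b$ edges. We take the odd edges to be those on $\partial B^3$; the even edges lie in $\{v=0\}$. Property (P1) holds as before. The rotation $R_{2\pi/b}$ has order at least three on the disk $P$, so it has exactly one fixed point there, which is interior. The tangent plane at that point is invariant under the rotation, and (P2) follows. One of the $b$ vertical reflections preserves $E_1$, which gives (P3) after rotating the coordinates. If (P4) failed, every $R_\theta$ would preserve $\Sigma_b$, and therefore each boundary component.

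\begin{lemma}\label{Lcoord}
For every symmetric polygon $P$ there are $T>0$ and a homeomorphism $X:\overline\D\to P$, which is a $C^1$ diffeomorphism on $\D$, with the following properties.
\begin{enumerate}
\item[(i)] $X(0)=O$, and $X(\varrho e^{i\varphi})$ has longitude $\varphi$ for $\varrho>0$. Moreover, $X$ commutes with the symmetries in \textup{(P3)}.
\item[(ii)] With $\psi=T\varrho^2$, the area element of $P$ is $J\,d\psi\,d\varphi$, where $J=|K|^2/|K^\top|^2\geq1$ and $K^\top$ is the tangential part of $K$.
\item[(iii)] For $\theta\in\{0,\pi/m\}$, the map $\varrho e^{i\varphi}\mapsto R_{\varphi-\theta}X(\varrho e^{i\theta})$ has area element $d\psi\,d\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The one-form on $P$ dual to $K^\top$ is $|z|^2d\varphi$. It is coclosed, because $K$ is Killing and $P$ is minimal. Orient $P$ so that $z$ is a positive coordinate near $O$, and define $\psi$ by
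\[
d\psi=-*(|z|^2d\varphi),\qquad\psi(O)=0.
\]
By (P1), $\psi$ has a constant value $T$ on $\partial P$. By (P2), $\psi=\frac12|z|^2+O(|z|^4)$ near $O$. Away from $O$ we have $\operatorname{div}(|z|^{-2}\nabla\psi)=0$. The maximum principle gives $T>0$, and $0<\psi<T$ at all interior points other than $O$.

We claim that $O$ is the only interior critical point of $\psi$. Let $t\in(0,T)$ be a regular value. By the maximum principle, every component of $\{\psi\leq t\}$ contains $O$, and every component of $\{\psi>t\}$ meets $\partial P$. Thus $\{\psi\leq t\}$ is a disk. The gradient of $\psi$ has index $1$ at $O$, and its other interior zeros are isolated and have negative index \cite{HW}. By the Poincar\'e--Hopf theorem there are no other zeros in $\{\psi\leq t\}$. Letting $t\to T$ proves the claim.

Each level set $\{\psi=t\}$ with $0<t<T$ is therefore a circle around $O$, along which $\varphi$ is strictly monotone with total variation $2\pi$. The same holds on $\partial P$, since $\nabla\psi\neq0$ on each open edge by Hopf's lemma. Hence $\sqrt{\psi/T}\,e^{i\varphi}$ is a homeomorphism from $P$ onto $\overline\D$. It is a $C^1$ diffeomorphism in the interior, including at $O$ by the expansion of $\psi$. Let $X$ be its inverse. The symmetries in (P3) preserve $\psi$, so (i) holds.

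Since $|K|=|z|$ and $|K^\top|=|z|^2|\nabla\varphi|$, we have $d\psi\wedge d\varphi=|z|^2|\nabla\varphi|^2dA=J^{-1}dA$. This proves (ii).

Finally, the meridians $\varphi=0$ and $\varphi=\pi/m$ lie in mirrors of $P$, and $P$ is transverse to these mirrors because $d\varphi\neq0$. So $K$ is tangent to $P$ along these meridians. There $|\nabla\psi|=|z|$, and $d\psi=|z|\,dl$ in terms of the arclength $l$ of the meridian. The surface of revolution has area element $|z|\,dl\,d\varphi$, which proves (iii).
\end{proof}

By (P3) and Lemma \ref{Lcoord}, there is $\alpha\in(0,\pi/m)$ such that, with the edges numbered by increasing longitude,
\[
E_1=\{X(e^{i\varphi}):|\varphi|\leq\alpha\},\qquad E_2=\{X(e^{i\varphi}):\alpha\leq\varphi\leq2\pi/m-\alpha\}.
\]
The following fact will settle the cases of equality.

\begin{lemma}\label{Lrigid}
Let $M$ be a compact connected Riemann surface, possibly with boundary, and let $\Sigma$ be a Lawson surface or a $b$-noid. A smooth weakly conformal map $U:M\to\Sigma$ with $U(\partial M)\subset\partial\Sigma$ and $\Ecal(U)=2|\Sigma|$ is a conformal diffeomorphism.
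\end{lemma}

\begin{proof}
In conformal charts, $\partial U\cdot\bar\partial U=0$. The continuous function $\partial U$ is thus holomorphic wherever it is nonzero, so it is holomorphic by Rad\'o's theorem. The same applies to the conjugate of $\bar\partial U$. Hence $U$ is holomorphic or antiholomorphic. Being nonconstant, it is open on the interior, so it is a branched cover of some degree $d$. Since $\Ecal(U)=2d|\Sigma|$, we have $d=1$.
\end{proof}

\section{Proof of Theorem \ref{Tmain}}\label{Sproof}

Fix a symmetric polygon $P$, and let
\[
\Wcal=\Big\{w\in[0,2\pi]^{2m}:\sum_jw_j=2\pi\Big\}.
\]
Each $w\in\Wcal$ divides the unit circle into consecutive closed arcs $A_1(w),\dots,A_{2m}(w)$ of lengths $w_1,\dots,w_{2m}$, starting at $1$ and running counterclockwise. Let $d_w(\varphi)$ be the angular distance from $e^{i\varphi}$ to the set of their endpoints, and put
\[
\theta_w(\varphi)=\begin{cases}\max\{\alpha-d_w(\varphi),\,0\}&\text{on the odd arcs},\\ \min\{\alpha+d_w(\varphi),\,\pi/m\}&\text{on the even arcs}.\end{cases}
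\]
This function is $1$-Lipschitz in $\varphi$ and jointly continuous in $(w,\varphi)$. If $w^n\to w$, then $\theta_{w^n}'\to\theta_w'$ almost everywhere. Define
\begin{equation}\label{Efold}
X_w(\varrho e^{i\varphi})=R_{\varphi-\theta_w(\varphi)}\,X\big(\varrho e^{i\theta_w(\varphi)}\big).
\end{equation}
Then $X_w(\zeta)$ is jointly continuous on $\Wcal\times\overline\D$, and has longitude $\arg\zeta$ for $\zeta\neq0$. It takes values in the compact set $\Kcal=\bigcup_\theta R_\theta P$, and it maps $A_j(w)$ into $\Kcal_j=\bigcup_\theta R_\theta E_j$. The set $\Kcal_j$ depends only on the parity of $j$.

Let $w^0$ have odd entries $2\alpha$ and even entries $2\pi/m-2\alpha$. Then $X_{w^0}$ parametrizes $R_\alpha P$.

\begin{lemma}\label{Larea}
The area $a(w)$ of $X_w$ is continuous in $w$, and $a(w)\leq|P|$. Equality holds only for $w=w^0$.
\end{lemma}

\begin{proof}
On a sector where $\theta_w'=\pm1$, the map $X_w$ parametrizes a congruent copy of a sector of $P$, so its area element is $J\,d\psi\,d\varphi$. On a sector where $\theta_w$ is constant, its area element is $d\psi\,d\varphi$ by Lemma \ref{Lcoord}(iii). Put
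\[
e(\theta)=\int_0^T\big(J(\psi,\theta)-1\big)\,d\psi\geq0.
\]
Then
\[
a(w)=2\pi T+2\sum_{j\text{ odd}}\int_{\max\{\alpha-w_j/2,\,0\}}^{\alpha}e\;+\;2\sum_{j\text{ even}}\int_\alpha^{\min\{\alpha+w_j/2,\,\pi/m\}}e,
\]
while $|P|=2\pi T+2m\int_0^{\pi/m}e$. This gives the continuity and the inequality. By (P4), $e$ has positive integral over every interval of positive length. So equality requires $w_j\geq w_j^0$ for every $j$, and then $w=w^0$.
\end{proof}

We now produce the test maps. Let $I_1,\dots,I_{2m}$ be consecutive closed arcs of positive length which cover $\partial\D$, starting at $1$ and running counterclockwise. Let $\mu$ be a finite measure on $\overline\D$ that is absolutely continuous with respect to the sum of area on $\D$ and length on $\partial\D$. Call a Borel map $U:\overline\D\to\Kcal$ \emph{admissible} if $U(\partial\D)\subset\Kcal_1\cup\Kcal_2$.

\begin{definition}
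A \emph{balancing functional} is a complex-valued function $\Bcal$ on admissible maps such that
\begin{enumerate}
\item[(B1)] $\Bcal(U_n)\to\Bcal(U)$ whenever $U_n\to U$ $\mu$-almost everywhere;
\item[(B2)] if $U$ is a constant $(z,v)\in\Kcal_1\cup\Kcal_2$, then $\Bcal(U)$ is a positive multiple of $z$.
\end{enumerate}
\end{definition}

We identify $H^1$ maps on $\D$ with their traces on $\partial\D$.

\begin{proposition}\label{Ptest}
For every balancing functional there is an admissible map $U$ of class $H^1$ on $\D$ such that
\[
\Bcal(U)=0,\qquad U(I_j)\subset\Kcal_j\ \text{ almost everywhere for each $j$},\qquad\Ecal(U)\leq2|P|.
\]
If $\Ecal(U)=2|P|$, then $U$ is weakly conformal and takes values in $R_\alpha P$.
\end{proposition}

\begin{proof}
We first regularize, as in Morrey's treatment of conformal parameters \cite{Morrey}. Fix $\delta\in(0,1)$, and let $X^\delta_w(\zeta)=X_w((1-\delta)\zeta)$. Both $K\circ X$ and $\partial_\varphi X$ are $O(\varrho)$ near the origin. Hence the maps $X_w^\delta$ are Lipschitz on $\overline\D$, uniformly in $w$. Consider the measurable metrics
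\[
g_w=\langle dX^\delta_w,dX_w^\delta\rangle+\epsilon|d\zeta|^2.
\]
We choose $\epsilon=\epsilon(\delta)>0$ so small that $2|\D|_{g_w}\leq2a(w)+\delta$ for all $w$. These metrics are uniformly equivalent to the Euclidean one, and $g_{w^n}\to g_w$ almost everywhere when $w^n\to w$.

By the measurable Riemann mapping theorem there is a unique quasiconformal homeomorphism $\kappa_w$ of $\overline\D$ which fixes $0$ and $1$ and is conformal from $g_w$ to the Euclidean metric. Both $\kappa_w$ and $\kappa_w^{-1}$ depend continuously on $w$ in the uniform norm \cite{AB}. For $p\in\D$, let $f_{w,p}$ be the automorphism of $\D$ with $f_{w,p}(0)=\kappa_w(p)$ and $f_{w,p}(1)=1$. Set
\[
h_{w,p}=\kappa_w^{-1}\circ f_{w,p},\qquad B(w,p)=\Bcal(X_w\circ h_{w,p}).
\]
Let $\ell(w,p)\in\Wcal$ be the vector of lengths of the arcs $h_{w,p}(I_j)$. Both $B$ and $\ell$ are continuous on $\Wcal\times\D$.

We claim that there is $r<1$ such that
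\begin{equation}\label{Eoutward}
\operatorname{Re}\big(\bar p\,B(w,p)\big)>0\qquad\text{whenever }|p|=r,\ w\in\Wcal.
\end{equation}
Suppose $w^n\to w$ and $p_n\to p\in\partial\D$. Along a subsequence, the automorphisms $f_{w^n,p_n}$ converge to $\kappa_w(p)$ at all points of $\overline\D$ except at most one. So $X_{w^n}\circ h_{w^n,p_n}$ converges $\mu$-almost everywhere to the constant $X_w(p)$. This point lies in $\Kcal_1\cup\Kcal_2$, is off the axis, and has longitude $\arg p$. By (B1) and (B2), $B(w^n,p_n)$ tends to a positive multiple of $p$. The claim follows by compactness.

Let $\Pi$ be the nearest point projection of $\C$ onto $\{|p|\leq r\}$. By Brouwer's theorem, the map
\[
(w,p)\mapsto\big(\ell(w,p),\ \Pi(p-B(w,p))\big)
\]
has a fixed point $(w^\delta,p^\delta)$ in $\Wcal\times\{|p|\leq r\}$. If $|p^\delta|=r$, then $B(w^\delta,p^\delta)$ is a nonpositive multiple of $p^\delta$, contrary to \eqref{Eoutward}. Hence $|p^\delta|<r$ and $B(w^\delta,p^\delta)=0$. Write $h_\delta=h_{w^\delta,p^\delta}$. Since $h_\delta(1)=1$ and $\ell(w^\delta,p^\delta)=w^\delta$, we have $h_\delta(I_j)=A_j(w^\delta)$ for each $j$.

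The map $V_\delta=X_{w^\delta}\circ h_\delta$ therefore satisfies $\Bcal(V_\delta)=0$ and $V_\delta(I_j)\subset\Kcal_j$. The map $U_\delta=X^\delta_{w^\delta}\circ h_\delta$ belongs to $H^1$, and $U_\delta-V_\delta\to0$ uniformly as $\delta\to0$. By construction $(U_\delta,\sqrt\epsilon\,h_\delta)$ is conformal, so
\begin{equation}\label{Eenergy}
\Ecal(U_\delta)+\epsilon\,\Ecal(h_\delta)=2|\D|_{g_{w^\delta}}\leq2a(w^\delta)+\delta.
\end{equation}
Choose a sequence $\delta\to0$ along which $w^\delta\to w$ and $U_\delta$ converges weakly in $H^1$ to a map $U$. By the compactness of the Sobolev and trace embeddings, we may also assume convergence almost everywhere in $\D$ and on $\partial\D$. After modification on a null set, $U$ is admissible. It satisfies $\Bcal(U)=0$ and the boundary conditions, and $\Ecal(U)\leq2a(w)\leq2|P|$.

Suppose finally that $\Ecal(U)=2|P|$. Then $w=w^0$ by Lemma \ref{Larea}, so $U$ takes values in $R_\alpha P$. By \eqref{Eenergy}, $\Ecal(U_\delta)\to\Ecal(U)$ and $\epsilon\,\Ecal(h_\delta)\to0$. Thus $U_\delta\to U$ strongly in $H^1$, and the Hopf differentials of $U_\delta$ tend to zero in $L^1$. Hence $U$ is weakly conformal.
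\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Let $\xi=\xi_{m-1,k-1}$, and let $P\subset\xi$ be the polygon of Section \ref{Spolygon}. The right side of \eqref{Ecurve} maps the upper half-plane into itself. On the extended real line it is negative exactly on the intervals $(c_{2j-1},c_{2j})$. Hence
\[
H=\{0\leq\arg y\leq\pi/k\}\subset M
\]
projects homeomorphically onto the closed upper half-plane. It has $2m$ edges, lying alternately in $\{\arg y=0\}$ and $\{\arg y=\pi/k\}$. The reflections
\[
(s,y)\mapsto(\bar s,\bar y),\qquad(s,y)\mapsto(\bar s,e^{2\pi i/k}\bar y)
\]
fix these edges and generate a dihedral group of order $2k$ with fundamental domain $H$. Identify $H$ conformally with $\overline\D$ so that its edges become arcs $I_1,\dots,I_{2m}$, with $\arg y=0$ on the odd ones.

Given a map $U$ on $H$, extend it to a map $\widehat U$ on $M$, defined almost everywhere, by letting these two reflections correspond to $v\mapsto\bar v$ and $v\mapsto e^{2\pi i/k}\bar v$. Let $\mu$ be the pushforward of the area of $g$ under the quotient map $M\to H$, and set
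\[
\Bcal(U)=\int_Mz(\widehat U)\,dA_g=\int_Hz(U)\,d\mu.
\]
This is a balancing functional. Let $U$ be given by Proposition \ref{Ptest}. Its trace on each edge lies in the mirror of the corresponding reflection, so $\widehat U\in H^1(M;S^3)$. The component $z(\widehat U)$ has mean zero because $\Bcal(U)=0$. The isometry $y\mapsto e^{2\pi i/k}y$ multiplies $v(\widehat U)$ by $e^{2\pi i/k}$, so $v(\widehat U)$ has mean zero too. By \eqref{Elaplace},
\[
\lambda_1|M|\leq\Ecal(\widehat U)=2k\,\Ecal(U)\leq4k|P|=2|\xi|.
\]

If equality holds, then $\widehat U$ is a smooth map by first eigenfunctions. By Proposition \ref{Ptest} it is weakly conformal with values in $R_\alpha\xi$, so it is a conformal diffeomorphism by Lemma \ref{Lrigid}. From $\Delta\widehat U=-\lambda_1\widehat U$ and $|\widehat U|=1$ we get $|\nabla\widehat U|^2=\lambda_1$. Thus $\widehat U$ is a homothety.

Conversely, mapping $P$ conformally onto the upper half-plane and reflecting identifies $\xi$ with a surface \eqref{Ecurve}, on which $y\mapsto e^{2\pi i/k}y$ is an isometry. Equality holds there because $\lambda_1(\xi)=2$ \cite{CS}.
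\end{proof}

\begin{proof}[Proof of Corollary \ref{Cclosed}]
By a theorem of Montiel and Ros \cite{MR}, a conformal class on a closed surface of positive genus contains at most one metric induced by a minimal immersion into a unit sphere with $\lambda_1=2$. Every conformal automorphism is therefore an isometry of such a metric, and Theorem \ref{Tmain} applies.
\end{proof}

\section{Surfaces with Fewer Symmetries}\label{Sfewer}

In Theorems \ref{Treflection} and \ref{Tsteklov}, one real component of the test map need not have mean zero. We correct this by shifting latitudes. The shift does not increase energy, provided the map stays within latitude $\pi/4$ on the support of the measure. We first check this height condition.

\begin{lemma}\label{Lheight}
\leavevmode
\begin{enumerate}
\item[(i)] Write $z=x_1+ix_2$ and $v=x_3+ix_4$. Then $|x_3|,|x_4|\leq1/\sqrt2$ on $\xi_{m-1,1}$.
\item[(ii)] If $b\geq4$, then $|v|\leq1/\sqrt2$ on $\partial\Sigma_b$.
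\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to consider the disk $Q$, on which $|x_2|\leq x_1$ and $|x_4|\leq x_3$. These inequalities are strict in its interior. Write $x_1+ix_3=\rho e^{i\beta}$ with $\beta\in[0,\pi/2]$, and define $\beta_0\in[0,\pi/2]$ by
\[
\rho^2\cos2\beta_0=x_2^2-x_4^2.
\]
The function $F=\beta-\beta_0$ is continuous on $Q$, and $F\leq0$ exactly where $x_2^2+x_3^2\leq x_1^2+x_4^2$. This holds on $\partial Q$, where $x_3=|x_4|$. In the open tetrahedron $F$ is smooth with nonzero gradient, and its level sets are pieces of rotated copies of the Clifford torus $\{x_2^2+x_3^2=x_1^2+x_4^2\}$. By the strong maximum principle for minimal surfaces, $F$ has no positive maximum on $Q$. Hence $|x_4|\leq x_3\leq1/\sqrt2$ on $Q$.

(ii) By Hersch's lemma \cite{Hersch}, there is a conformal map from $P$ onto $\overline\D$ with mean zero over the odd edges. Its even extension to $\Sigma_b$ has energy $4\pi$. Since $\sigma_1(\Sigma_b)=1$, \eqref{Esteklov} gives $|\partial\Sigma_b|\leq4\pi$. So each boundary component has length at most $4\pi/b\leq\pi$. If a component reaches latitude $\lambda$, it also reaches latitude $-\lambda$, and its length is at least $4|\lambda|$. Thus $|\lambda|\leq\pi/4$.
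\end{proof}

Write points of $\R^n$ as $x=(x',x_n)$, and let $S(x',x_n)=(x',-x_n)$. Define $N(0)=0$ and
\[
N(x)=\begin{cases}\big(x_nx'/|x'|,\ -|x'|\big)&\text{if }|x_n|\leq|x'|,\\ \big(\operatorname{sign}(x_n)\,x',\ -|x_n|\big)&\text{if }|x_n|\geq|x'|.\end{cases}
\]
The two formulas agree on the common boundary. Where $|x_n|>|x'|$, the differential of $N$ is an isometry. Where $|x_n|<|x'|$, it is an isometry on the plane spanned by $x'$ and $e_n$, and it multiplies the orthogonal complement of this plane by $x_n/|x'|$. Hence $N$ is $1$-Lipschitz. Also $N\circ S=-S\circ N$. On the cone $\{|x_n|\leq|x'|\}$ we have $N(x)\perp x$ and $|N(x)|=|x|$.

For a map $V$ into $\R^n$, put $V^t=\cos t\,V+\sin t\,N(V)$. Wherever $V\neq0$ lies in this cone,
\begin{equation}\label{Eshift}
V^t=\Big(\big(\cos t+\sin t\,V_n/|V'|\big)V',\ \ \cos t\,V_n-\sin t\,|V'|\Big),\qquad|V^t|=|V|.
\end{equation}

\begin{lemma}\label{Lshift}
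Let $\tau$ be an anticonformal involution of $M$, and let $V\in H^1(M;\R^n)$ satisfy $V\circ\tau=S\circ V$. Then
\[
\Ecal(V^t)=\cos^2t\;\Ecal(V)+\sin^2t\;\Ecal(N(V))\leq\Ecal(V).
\]
\end{lemma}

\begin{proof}
We have $N(V)\circ\tau=-S\circ N(V)$. Since $\tau$ preserves the Dirichlet form, $\int\langle\nabla V,\nabla N(V)\rangle$ equals its own negative, and so vanishes. The inequality holds because $N$ is $1$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Treflection} and \ref{Tsteklov}]
We set up the two cases in parallel.

For Theorem \ref{Treflection}, let $\Sigma=\xi_{m-1,1}$ and $n=4$. Take $P$, $H$, and the extension $U\mapsto\widehat U$ from the proof of Theorem \ref{Tmain}. The two reflections of $M$ correspond to changing the signs of $x_3$ and $x_4$. Order these two coordinates so that $x_3$ corresponds to the reflection assumed to be an isometry. Let $\tau$ be the other reflection, and let $\nu$ be the area measure of $g$.

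For Theorem \ref{Tsteklov}, let $\Sigma=\Sigma_b$, $n=3$, and $x_3=v$. Let $\tau$ be the reflection of $M$ in the equator, and let $H$ be the upper half of $M$. Identify $H$ conformally with $\overline\D$ so that its intersection with $\partial M$ is the union of the odd arcs. Extend maps from $H$ to $M$ by $\widehat U\circ\tau=S\circ\widehat U$. Let $\nu$ be the length measure of $g$ on $\partial M$.

In both cases let $\mu$ be the pushforward of $\nu$ to $H$. If $U$ is admissible, then $\nu$-almost everywhere $\widehat U$ lies in the cone $\{|x_n|\leq|x'|\}$ and is bounded away from zero. This follows from Lemma \ref{Lheight}, together with the fact that the even edges of a $b$-noid lie in $\{v=0\}$ and avoid the axis. We may therefore define $t=t(U)\in[-\pi/4,\pi/4]$ and $\Bcal(U)$ by
\[
\tan t=\frac{\int\widehat U_n\,d\nu}{\int|\widehat U'|\,d\nu},\qquad\Bcal(U)=\int z(\widehat U^t)\,d\nu.
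\]
Property (B1) follows from dominated convergence. For a constant map $x\in\Kcal_1\cup\Kcal_2$, \eqref{Eshift} gives
\[
z(\widehat U^t)=\big(\cos t\pm\sin t\,x_n/|x'|\big)\,z(x)
\]
on the two halves of $M$ exchanged by $\tau$. Both factors are nonnegative and at least one is positive. Since both halves have positive measure, (B2) holds.

Let $U$ be given by Proposition \ref{Ptest}, and write $V=\widehat U$ and $t=t(U)$. Then $V\in H^1(M)$ and $\Ecal(V)\leq2|\Sigma|$. Moreover $|V^t|=|V|=1$ $\nu$-almost everywhere. The $z$-component of $V^t$ has mean zero because $\Bcal(U)=0$, and its last component has mean zero by the choice of $t$. In Theorem \ref{Treflection} the remaining component of $V^t$ is odd under an isometry, so it has mean zero as well. By Lemma \ref{Lshift} and \eqref{Elaplace} or \eqref{Esteklov}, the normalized eigenvalue is at most
\[
\Ecal(V^t)\leq\Ecal(V)\leq2|\Sigma|.
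\]
Since $2|\Sigma_b|=|\partial\Sigma_b|$ by the divergence theorem, this proves both inequalities.

Suppose that equality holds. Then $V^t$ is a smooth map by first eigenfunctions, and so
\[
V=\frac{V^t+S\circ V^t\circ\tau}{2\cos t}
\]
is smooth. Also $\Ecal(V)=2|\Sigma|$. By Proposition \ref{Ptest} and Lemma \ref{Lrigid}, $V$ is a conformal diffeomorphism onto $R_\alpha\Sigma$.

Consider an interior point of an edge of $R_\alpha P$ lying in $\{x_n=0\}$. The longitude has nonzero derivative along this edge, so its tangent vector does not lie in the plane spanned by $x'$ and $e_n$. The differential of $N$ therefore strictly shortens this vector, and $\Ecal(N(V))<\Ecal(V)$. Lemma \ref{Lshift} now forces $t=0$, so $V$ itself is a map by first eigenfunctions.

In Theorem \ref{Treflection}, it follows as before that $V$ is a homothety. In Theorem \ref{Tsteklov}, the conormal derivative of $V$ is $\sigma_1V$, which has constant length. By conformality $V$ is a homothety on $\partial M$. The converse statements hold because $\lambda_1(\xi_{m-1,1})=2$ and $\sigma_1(\Sigma_b)=1$, and because $\sigma_1|\partial M|$ is unchanged by conformal maps which are homotheties on the boundary.
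\end{proof}

\begin{proof}[Proof of Corollary \ref{Cball}]
By Koebe's theorem, $\Sigma$ is conformal to a circle domain, and the reflection becomes an orientation-reversing M\"obius involution preserving each complementary disk. Such an involution has fixed points, so after a M\"obius transformation it is the reflection in the equator. The disks are then centered on the equator. Chodosh and Gianocca \cite{CG} proved that every embedded free boundary minimal surface of genus zero in $B^3$ has $\sigma_1=1$. Theorem \ref{Tsteklov} gives $2|\Sigma|=|\partial\Sigma|\leq|\partial\Sigma_b|=2|\Sigma_b|$.
\end{proof}

\end{document}
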